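\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{The last merger of an arbitrary $\Lambda$-coalescent}

\begin{abstract}
\noindent Let $M_n$ be the number of blocks taking part in the last merger of a $\Lambda$-coalescent started with $n$ blocks. Kersting, Schweinsberg and Wakolbinger characterized the tightness of $(M_n)$ for coalescents with dust and left open the case of dust-free coalescents that stay infinite. We solve the problem for every $\Lambda$. If $q_{k,1}$ is the rate at which $k$ blocks all merge and $\gamma(k)$ is the rate of decrease of the number of blocks, then $(M_n)$ is tight if $\sum_kq_{k,1}/\gamma(k)<\infty$ and tends to infinity in probability otherwise. In the tight case $M_n$ converges in distribution if and only if $\Lambda$ is not log-lattice, which confirms a conjecture of the same authors. We also prove a local renewal theorem for the block counting process that needs no regular variation. The proofs measure time by the integral of $1/\gamma$ and pass to the fixation line through Siegmund duality and a reversal of paths.

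\vspace{2mm}

\noindent Keywords: Block counting process; fixation line; hitting probability; last merger; renewal theorem; Siegmund duality; time reversal

\vspace{2mm}

\noindent 2020 Mathematics Subject Classification: Primary 60J90; Secondary 60J27, 60K05
\end{abstract}

\section{Introduction}

The $\Lambda$-coalescent of Pitman \cite{pitman} and Sagitov \cite{sagitov} is a partition-valued Markov process in which any number of blocks can merge into one. It describes the genealogy of a sample from a population with occasional very large families. The last merger is the branching at the root of the genealogical tree, so its size is the number of oldest families in the sample.

Throughout, $\Lambda$ is a nonzero finite measure on $[0,1)$. The elementary case of an atom at $1$ is covered by a remark in Section \ref{sec_last}. Put $\nu(\dd u):=u^{-2}\Lambda(\dd u)$. An integral $\int f(u)\nu(\dd u)$ is read as $\int u^{-2}f(u)\Lambda(\dd u)$, with the integrand extended continuously to $u=0$. The block counting process $N^{(n)}=(N_t^{(n)})_{t\ge0}$ starts from $n\in\nz:=\{1,2,\ldots\}$ and jumps from $k$ to $j$ at the rate
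\[
q_{k,j}\ =\ \binom{k}{j-1}\int u^{k-j+1}(1-u)^{j-1}\,\nu(\dd u),\qquad 1\le j<k.
\]
In particular, $q_{k,1}=\int u^{k-2}\Lambda(\dd u)$ is nonincreasing in $k$. The total rate is $q_k=\int(1-(1-u)^k-ku(1-u)^{k-1})\nu(\dd u)$. The rate of decrease $\sum_j(k-j)q_{k,j}$ equals $\gamma(k)$, where
\[
\gamma(x)\ :=\ \int\big((1-u)^x-1+xu\big)\,\nu(\dd u),\qquad x\ge1.
\]
The coalescent has dust if and only if $\int u^{-1}\Lambda(\dd u)<\infty$ \cite{pitman}. It comes down from infinity if $\sum_{k\ge2}1/\gamma(k)<\infty$ and stays infinite otherwise \cite{schweinsberg}. We call $\Lambda$ \emph{log-lattice} if it is concentrated on $\{1-e^{-zd}:z\in\nz\}$ for some $d>0$. The largest such $d$ is the \emph{span}. Log-lattice coalescents have dust.

For $n\ge2$ let $M_n$ be the state from which $N^{(n)}$ jumps to $1$. This work determines, for every $\Lambda$, whether $(M_n)$ is tight and whether it has a limit law. Goldschmidt and Martin \cite{goldschmidtmartin} found the limit law for the Bolthausen--Sznitman coalescent. Other beta coalescents were treated by Abraham and Delmas \cite{ad13,ad15}, H\'enard \cite{henard} and M\"ohle \cite{moehle14}. The best general results known to us are those of Kersting, Schweinsberg and Wakolbinger \cite[Theorems 1--3]{ksw}; see also the survey \cite{kw}. They proved that the condition
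\begin{equation}
\int|\log(1-u)|\,\Lambda(\dd u)\ <\ \infty
\label{eq_log}
\end{equation}
implies tightness of $(M_n)$, and convergence in distribution under a nonlattice assumption. They also proved that $M_n\to\infty$ in probability if the coalescent has dust and (\ref{eq_log}) fails. For coalescents that come down from infinity convergence is immediate. The introduction of \cite{ksw} leaves three questions open.
\begin{enumerate}
\item[(a)] What happens for dust-free coalescents that stay infinite and violate (\ref{eq_log})?
\item[(b)] Does convergence fail for every log-lattice measure? This is conjectured in \cite{ksw} and proved there for point masses.
\item[(c)] Can it happen that $\pr(M_n=k)\sim\alpha_n\pi_k$ for all $k$, with a probability distribution $\pi$ and a sequence $(\alpha_n)$ that does not converge?
\end{enumerate}
We answer all three. In addition we find the asymptotics of the weights of the limit law and of the limiting hitting probabilities.

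Our starting point is the work of M\"ohle and Vetter \cite{mv}. They show, under a curvature condition on $\gamma$, that $\log N^{(n)}_t$ follows $\log v(n,t)$, where $\int_{v(n,t)}^n\dd x/\gamma(x)=t$, up to an Ornstein--Uhlenbeck type process with jumps $\log(1-u)$. They then carry this over to the fixation line by duality. The curve $v$ spends the time $\dd x/\gamma(x)$ in $\dd x$. This suggests that $\sum_kq_{k,1}/\gamma(k)$ is the accumulated risk of a merger of all blocks, and that this series decides question (a). The limit theorem of \cite{mv} concerns bounded time intervals and cannot be applied here, since on its way to the root the process may skip most scales in a few jumps. We keep the clock $\int\dd x/\gamma(x)$, the logarithmic scale and the duality, and we replace the limit theorem by inequalities that hold at all times and for all $\Lambda$.

The fixation line $L^{(i)}=(L_t^{(i)})_{t\ge0}$ of H\'enard \cite{henard} starts from $i\in\nz$ and has the rates
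\begin{equation}
\gamma_{i,j}\ =\ \binom{j}{i-1}\int u^{j-i+1}(1-u)^i\,\nu(\dd u),\qquad 1\le i<j.
\label{eq_fix_rates}
\end{equation}
After an explosion it stays at $\infty$. The lookdown construction couples these processes so that $L_t^{(i)}$ is nondecreasing in $i$. It also yields the Siegmund duality (see \cite{henard} and \cite[Theorem 2.9]{gaisermoehle})
\begin{equation}
\pr(L_t^{(i)}\ge n)\ =\ \pr(N_t^{(n)}\le i),\qquad i,n\in\nz,\ t\ge0.
\label{eq_duality}
\end{equation}

Section \ref{sec_res} contains the results. The summability condition is discussed in Section \ref{sec_gamma}, the last merger in Section \ref{sec_last}, the hitting probabilities in Section \ref{sec_hit} and the time reversal in Section \ref{sec_summary}. Examples follow in Section \ref{sec_ex}. Section \ref{sec_proofs} gives the proofs in the same order. Four auxiliary estimates, which do not depend on the theorems, are deferred to the appendix.

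\section{Results}\label{sec_res}

\subsection{The rate function and the summability condition}\label{sec_gamma}

The speed of the block counting process on the logarithmic scale is governed by $g(x):=\gamma(x)/x$, $x\ge1$. The following facts are largely standard; compare \cite{diehlkersting,mv}.

\begin{lemma}\label{lem_g}
The function $g$ is increasing and concave, with $g(1)=0$ and $g(\infty)=\int u^{-1}\Lambda(\dd u)$. In particular, $g(x)/(x-1)$ is nonincreasing and $g(2x)\le3g(x)$ for $x\ge2$. The sequence $(q_k)$ is nondecreasing and
\begin{equation}
g(k)-g(k-1)\ =\ \frac{q_k}{k(k-1)},\qquad k\ge2.
\label{eq_increment}
\end{equation}
\end{lemma}

The condition on which all our results turn is
\begin{equation}
\sum_{k=2}^\infty\frac{q_{k,1}}{\gamma(k)}\ <\ \infty.
\label{eq_key}
\end{equation}
To express it in other ways, define
\[
H(x)\ :=\ \int_2^x\frac{\dd y}{\gamma(y)},\quad x\ge2,\qquad
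\eta(u)\ :=\ H\Big(\frac{2}{1-u}\Big),\quad u\in[0,1),
\]
and $A^{(i)}:=\int_0^\infty q_{L_t^{(i)}+1,1}\,\dd t$ for $i\in\nz$, where $q_{\infty,1}:=0$.

\begin{proposition}\label{prop_equi}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition (\ref{eq_key}) holds.
\item[(ii)] $\int\eta(u)\,\Lambda(\dd u)<\infty$.
\item[(iii)] $\pr(A^{(i)}<\infty)>0$ for some $i\in\nz$.
\end{enumerate}
\end{proposition}

\begin{remarks}
\begin{enumerate}
\item We have $|\log(1-u)|/g(\infty)\le\eta(u)\le|\log(1-u)|/g(2)$. Hence (\ref{eq_log}) implies (\ref{eq_key}), and the two are equivalent in the presence of dust. If the coalescent comes down from infinity, then $\eta$ is bounded and (\ref{eq_key}) holds.
\item In the remaining regime both ends of the unit interval matter. The mass of $\Lambda$ near $0$ determines the growth of $\eta$, which is then integrated against the mass near $1$.
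\end{enumerate}
\end{remarks}

\subsection{Results concerning the last merger}\label{sec_last}

The first theorem answers question (a).

\begin{theorem}\label{thm_tight}
If (\ref{eq_key}) holds, then $(M_n)_{n\ge2}$ is tight. If (\ref{eq_key}) fails, then $M_n\to\infty$ in probability as $n\to\infty$.
\end{theorem}

For $n\in\nz$ and $k\ge2$ let $h(n,k)$ be the probability that $N^{(n)}$ visits $k$, and let $G(n,k):=h(n,k)/q_k$ be the expected time spent there. Then
\begin{equation}
\pr(M_n=k)\ =\ G(n,k)\,q_{k,1}.
\label{eq_green}
\end{equation}
Part (ii) of the next theorem answers question (b).

\begin{theorem}\label{thm_conv}
Suppose that (\ref{eq_key}) holds.
\begin{enumerate}
\item[(i)] If $\Lambda$ is not log-lattice, then $\mu_k:=\lim_{n\to\infty}G(n,k)$ exists for each $k\ge2$, and $M_n$ converges in distribution to a finite random variable $M_\infty$ with $\pr(M_\infty=k)=\mu_kq_{k,1}$.
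\item[(ii)] If $\Lambda$ is log-lattice with span $d$, then there are pairwise distinct probability distributions $\pi^\theta$, $\theta\in[0,d)$, such that the law of $M_n$ tends to $\pi^\theta$ along every sequence $n\to\infty$ with $\log n\to\theta$ modulo $d$. In particular, $M_n$ does not converge in distribution.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item For coalescents with dust, Theorem \ref{thm_tight} and Theorem \ref{thm_conv} (i) are due to \cite{ksw}. Our proof of Theorem \ref{thm_tight} treats all $\Lambda$ at once. For Theorem \ref{thm_conv} (i) we quote the dust case from \cite{ksw}.
\item Adding an atom $b>0$ at $1$ adds a merger of all blocks at an independent exponential time. Then $M_n$ converges if the original coalescent comes down from infinity and tends to infinity otherwise. The atom raises $q_{k,1}$ by $b$ and $\gamma(k)$ by $b(k-1)$, so (\ref{eq_key}) still separates the two cases.
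\end{enumerate}
\end{remarks}

\subsection{Results concerning the hitting probabilities}\label{sec_hit}

The terms of the series (\ref{eq_key}) also give the asymptotic weights of the limit law. Put $\chi:=1$ if the coalescent is dust-free, and
\[
\chi\ :=\ \frac{\int u\,\nu(\dd u)}{\int|\log(1-u)|\,\nu(\dd u)}
\]
if it has dust. Under (\ref{eq_key}) we have $0<\chi\le1$.

\begin{theorem}\label{thm_local}
Suppose that (\ref{eq_key}) holds and that $\Lambda$ is not log-lattice. Then $\gamma(k)\mu_k\to\chi$ as $k\to\infty$. Consequently, as $k\to\infty$,
\[
\pr(M_\infty=k)\ =\ (\chi+o(1))\,\frac{q_{k,1}}{\gamma(k)}
\qquad\mbox{and}\qquad
\lim_{n\to\infty}h(n,k)\ \sim\ \chi\,\frac{q_k}{\gamma(k)}.
\]
\end{theorem}

\begin{remark}
The mean size of a jump from $k$ is $\gamma(k)/q_k$. In the dust-free case the hitting probability is therefore asymptotic to the reciprocal of the mean jump size, as in the renewal theorem. This applies to every coalescent that comes down from infinity. Berestycki, Berestycki and Schweinsberg \cite{bbs} obtained the limit $\alpha-1$ when $\Lambda$ has a density asymptotic to a multiple of $u^{1-\alpha}$ at $0$, with $1<\alpha<2$. Explicit formulas for beta coalescents are given in \cite{henard,moehle14}. Theorem \ref{thm_local} does not require the jump distributions to converge.
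\end{remark}

\subsection{Time reversal and summary of results}\label{sec_summary}

Following \cite{ksw}, consider nonnegative solutions $(m_k)_{k\ge2}$ of
\begin{equation}
\sum_{j>k}m_jq_{j,k}\ =\ m_kq_k,\quad k\ge2,\qquad \sum_{j\ge2}m_jq_{j,1}\ =\ 1,
\label{eq_invariant}
\end{equation}
and let $\widehat N^{(n)}$ be the c\`adl\`ag process obtained by running $N^{(n)}$ backwards from its absorption time, so that $\widehat N_0^{(n)}=M_n$. By \cite[Theorem 4]{ksw}, (\ref{eq_invariant}) has no solution if $M_n\to\infty$ in probability, exactly one if $M_n$ converges in distribution, and at least two if $(M_n)$ is tight but not convergent. By \cite[Theorem 5]{ksw}, $\widehat N^{(n)}$ converges in distribution in the Skorohod space whenever $M_n$ converges in distribution. These alternatives can now be read off from $\Lambda$.

\begin{corollary}\label{cor_summary}
Every $\Lambda$ belongs to exactly one row of the following table.
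\begin{center}
\begin{tabular}{lll}
\hline
measure $\Lambda$ & behavior of $M_n$ & solutions of (\ref{eq_invariant})\\
\hline
(\ref{eq_key}) holds, not log-lattice & converges in distribution & exactly one\\
(\ref{eq_key}) holds, log-lattice & tight, not convergent & infinitely many\\
(\ref{eq_key}) fails & tends to $\infty$ in probability & none\\
\hline
\end{tabular}
\end{center}
The processes $\widehat N^{(n)}$ converge in distribution in $D_\nz[0,\infty)$ exactly in the first case. If $\pr(M_n=k)\sim\alpha_n\pi_k$ for all $k\ge2$ and a probability distribution $\pi$, then $\alpha_n\to1$ if (\ref{eq_key}) holds and $\alpha_n\to0$ otherwise.
\end{corollary}

The last assertion answers question (c) in the negative.

\section{Examples}\label{sec_ex}

The first example relates (\ref{eq_key}) to the scaling limits of \cite{mv}. The second shows that both alternatives of Theorem \ref{thm_tight} occur in the regime of question (a). The third illustrates Theorem \ref{thm_local}. We write $\asymp$ if the ratio of the two sides is bounded away from $0$ and $\infty$.

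\begin{example}\rm (positive curvature)
Assume that $\Lambda([0,t])/t\to\kappa\in(0,\infty)$ as $t\to0+$. By \cite{mv} this is equivalent to $x\gamma''(x)\to\kappa$. Hence $\gamma(x)\sim\kappa x\log x$ and $H(x)\sim\kappa^{-1}\log\log x$. Thus $M_n$ converges in distribution if
\[
\int\log\log\frac{e}{1-u}\,\Lambda(\dd u)\ <\ \infty,
\]
and tends to infinity otherwise. The L\'evy measure of the Ornstein--Uhlenbeck type limit in \cite{mv} is the image of $\nu$ under $u\mapsto\log(1-u)$. By the logarithmic moment criterion of \cite{satoyamazato}, the last merger therefore has a limit law exactly when that process has a stationary distribution.
\end{example}

\begin{example}\rm (a phase transition)
For $0<\varrho<1$ and $\beta>0$ let $\Lambda$ have the density
\[
u\ \mapsto\ \frac{(1-\log u)^{\varrho-1}}{(1-u)\,(1-\log(1-u))^{1+\beta}},\qquad u\in(0,1).
\]
For $x\ge2$ we have $g(x)\asymp\int\min\{x,1/u\}\Lambda(\dd u)\asymp(\log x)^\varrho$. So the coalescent is dust-free and stays infinite, and $\eta(u)\asymp|\log(1-u)|^{1-\varrho}$ as $u\to1$. Consequently $M_n$ converges in distribution if $\beta+\varrho>1$ and tends to infinity if $\beta+\varrho\le1$. Condition (\ref{eq_log}) holds only for $\beta>1$.
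\end{example}

\begin{example}\rm (beta coalescent)
Let $\Lambda(\dd u)=u^{1-\alpha}(1-u)^{\alpha-1}\dd u$ with $0<\alpha<2$. Then (\ref{eq_log}) holds and $q_k\sim\Gamma(2-\alpha)k^\alpha/\alpha$. We have $\gamma(k)\sim q_k/(\alpha-1)$ for $\alpha>1$, $\gamma(k)\sim k\log k$ for $\alpha=1$, and $\int|\log(1-u)|\nu(\dd u)=\Gamma(\alpha)\Gamma(1-\alpha)/\alpha$ for $\alpha<1$. By Theorem \ref{thm_local}, the limiting hitting probability of $k$ is asymptotic to $\alpha-1$, to $1/\log k$ and to $(1-\alpha)k^{\alpha-1}/\Gamma(\alpha)$, respectively. This recovers known asymptotics; see \cite{bbs,henard}.
\end{example}

\section{Proofs}\label{sec_proofs}

The letter $C$ denotes positive finite constants which may change from line to line. They depend only on $\Lambda$ and on any subscripts shown. We fix $u_0\in[1/2,1)$ with $\Lambda([0,u_0])>0$. Put
\[
\sigma_i^{(n)}\ :=\ \inf\{t\ge0:N_t^{(n)}\le i\},\qquad
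\tau_x^{(i)}\ :=\ \inf\{t\ge0:L_t^{(i)}\ge x\}.
\]
By (\ref{eq_duality}), $\sigma_i^{(n)}$ and $\tau_n^{(i)}$ have the same law.

In independent trials with success probability $u$, let $B_{i,u}$ be the number of successes before the $i$-th failure. Put $J_{i,u}:=(B_{i,u}-1)^+$ and $\xi_{i,u}:=J_{i,u}/i$. Then (\ref{eq_fix_rates}) says that
\begin{equation}
\sum_{j>i}\gamma_{i,j}f(j-i)\ =\ \int\me f(J_{i,u})\,\nu(\dd u)
\label{eq_jump}
\end{equation}
for $f\ge0$ of at most polynomial growth with $f(0)=0$. Comparing binomial coefficients, and using $\pr(B_{k-1,u}\ge2)=1-(1-u)^k-ku(1-u)^{k-1}$, we obtain (compare \cite{henard})
\begin{equation}
\gamma_{k-1,j-1}\ =\ \frac{k-1}{j}\,q_{j,k},\quad j>k\ge2,\qquad\mbox{and}\qquad
\sum_{j>k}\gamma_{k-1,j-1}\ =\ q_k.
\label{eq_reverse}
\end{equation}

\subsection{The rate function and the summability condition}

\begin{proof} (of Lemma \ref{lem_g})
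The statements on $g$ follow from the representation $g(x)=\int\int_0^u(1-(1-s)^{x-1})\,\dd s\,\nu(\dd u)$. The integrand of $q_k$ is the probability of at least two successes in $k$ trials, so it increases with $k$. Finally, (\ref{eq_increment}) is obtained by integrating the identity
\[
\frac{1-(1-u)^{k-1}}{k-1}-\frac{1-(1-u)^k}{k}\ =\ \frac{1-(1-u)^k-ku(1-u)^{k-1}}{k(k-1)}
\]
with respect to $\nu$.
\end{proof}

The last implication in the next proof combines Khas'minskii's argument \cite{khasminskii} with a truncated mean estimate in the manner of Erickson \cite{erickson}, applied in the scale $H$.

\begin{proof} (of Proposition \ref{prop_equi})
(i) $\Leftrightarrow$ (ii): Let $x:=2/(1-u)$. For $2\le k\le x$ we have
\begin{equation}
u^{k-2}\ \ge\ u^{2u/(1-u)}\ \ge\ e^{-2}.
\label{eq_power}
\end{equation}
Moreover, $H(x)\le\sum_{2\le k\le x}1/\gamma(k)\le H(x)+1/\gamma(2)$, and $\sum_{k>x}u^{k-2}/\gamma(k)\le((1-u)xg(2))^{-1}=1/\gamma(2)$. Hence
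\[
e^{-2}\eta(u)\ \le\ \sum_{k\ge2}\frac{u^{k-2}}{\gamma(k)}\ \le\ \eta(u)+\frac{2}{\gamma(2)}.
\]
Now integrate with respect to $\Lambda$.

(i) $\Rightarrow$ (iii): The terms in (\ref{eq_key}) are nonincreasing, so by condensation (\ref{eq_key}) is equivalent to
\begin{equation}
\sum_{l\ge1}\frac{q_{2^l,1}}{g(2^l)}\ <\ \infty.
\label{eq_dyadic}
\end{equation}
By Lemma \ref{lem_time}, $\me A^{(2)}$ is at most twice this sum.

(iii) $\Rightarrow$ (ii): In the monotone coupling $A^{(i)}$ is nonincreasing in $i$. So there are $i\ge2$, $a>0$ and $p<1$ with $\pr(A^{(j)}>a)\le p$ for all $j\ge i$. Apply the strong Markov property at the times when the integral defining $A^{(i)}$ reaches $a,2a,\ldots$. This gives $\pr(A^{(i)}>la)\le p^l$, so $\me A^{(i)}<\infty$. We have $A^{(i)}=\int\int_0^\infty u^{L_t^{(i)}-1}\dd t\,\Lambda(\dd u)$, and (\ref{eq_power}) yields
\begin{equation}
\int_{[1/2,1)}\me\,\tau^{(i)}_{2/(1-u)}\,\Lambda(\dd u)\ \le\ 2e^2\,\me A^{(i)}\ <\ \infty.
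\label{eq_passage}
\end{equation}
Put $\psi(y):=\int(y\wedge\eta(u))\Lambda(\dd u)$. Let $x>i$ and apply the generator of the fixation line to $H(\cdot\wedge x)$ at a state $j\in[i,x)$. In (\ref{eq_jump}), the values $u\le u_0$ contribute at most $g(j)^{-1}\int_{[0,u_0]}\me\xi_{j,u}\,\nu(\dd u)\le C$, by the concavity of $H$ and (\ref{eq_moments}). The values $u>u_0$ contribute at most $4\psi(H(x))$, by (\ref{eq_big}). Dynkin's formula gives
\[
H(x)-H(i)\ \le\ C\,\big(1+\psi(H(x))\big)\,\me\tau_x^{(i)},
\]
which is trivially true for $2\le x\le i$ as well. Together with (\ref{eq_passage}) this shows that $\eta/(1+\psi(\eta))$ is $\Lambda$-integrable. Both $\psi(y)$ and $y/(1+\psi(y))$ are nondecreasing, so
\[
\frac{y\wedge\eta(u)}{1+\psi(y)}\ \le\ \frac{\eta(u)}{1+\psi(\eta(u))},\qquad y\ge0.
\]
If $\psi(\infty)$ were infinite, dominated convergence would give $\psi(y)/(1+\psi(y))\to0$ as $y\to\infty$, which is absurd. Hence $\int\eta\,\dd\Lambda=\psi(\infty)<\infty$.
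\end{proof}

\subsection{Proof of Theorem \ref{thm_tight}}

The first lemma follows the tightness argument of \cite[Section 2]{ksw}. The improvement is that the time spent in a dyadic interval is bounded by a multiple of $1/g$ and not just by a constant.

\begin{lemma}\label{lem_skip}
For $n,m,I\in\nz$ the probability that $N^{(n)}$ jumps from a state larger than $2^{I+1}m$ to a state in $\{1,\ldots,m\}$ is at most
\[
\varepsilon(m,I)\ :=\ 4\sum_{l\ge I}\frac{q_{2^l,1}}{g(2^{l+1}m)}.
\]
Under (\ref{eq_key}), $\sup_m\varepsilon(m,I)\to0$ as $I\to\infty$. If in addition the coalescent is dust-free, then $\varepsilon(m,1)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $2^{l+1}m<k\le2^{l+2}m$, and choose $2m$ disjoint groups of $2^l$ blocks among $k$ blocks. Let each block take part in a merger independently with probability $u$. If at most $m$ blocks remain, then more than $m$ groups take part completely. By Markov's inequality this has probability at most $2u^{2^l}$. Thus $\sum_{j\le m}q_{k,j}\le2q_{2^l,1}$. By Lemma \ref{lem_time} the expected time spent in these states $k$ is at most $2/g(2^{l+1}m)$. Summing over $l\ge I$ gives the bound. The limits follow from (\ref{eq_dyadic}) and dominated convergence.
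\end{proof}

For the converse we compare the coalescent, read backwards, with the fixation line. Fix $n>k\ge2$. Let $(X_l)$ be the jump chain of $N^{(n)}$ and $(Y_l)$ that of $L^{(k-1)}+1$. Let $\mathcal X_{n,k}$ be the set of integer paths $x=(x_0,\ldots,x_r)$, $r\in\nz$, with $n=x_0>\cdots>x_r=k$. For such a path put
\[
P(x):=\pr(X_l=x_l,\ 0\le l\le r),\qquad
\widehat P(x):=\pr(Y_l=x_{r-l},\ 0\le l\le r),
\]
and $W(x):=\prod_{l<r}x_l/(x_l-1)$. The reciprocal of this product appears in the study of external branches in \cite{diehlkersting}.

\begin{lemma}\label{lem_reversal}
For $x\in\mathcal X_{n,k}$,
\[
\frac{P(x)}{W(x)}\ =\ \frac{(n-1)q_k}{(k-1)q_n}\,\widehat P(x).
\qquad\mbox{Moreover,}\qquad
\sum_{x\in\mathcal X_{n,k}}P(x)W(x)\ \le\ \frac{g(n)}{g(k)}.
\]
\end{lemma}

\begin{proof}
By (\ref{eq_reverse}),
\[
P(x)\ =\ \prod_{l<r}\frac{q_{x_l,x_{l+1}}}{q_{x_l}},\qquad
\widehat P(x)\ =\ \prod_{l<r}\frac{x_{l+1}-1}{x_l}\,\frac{q_{x_l,x_{l+1}}}{q_{x_{l+1}}},
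\]
and the identity follows by telescoping. Concavity and (\ref{eq_increment}) give $g(j)-g(i)\ge(j-i)q_j/(j(j-1))$ for $1\le i<j$. Therefore
\[
\sum_{i<j}\frac{q_{j,i}}{q_j}\,g(i)\ \le\ g(j)-\frac{\gamma(j)}{j(j-1)}\ \le\ \frac{j-1}{j}\,g(j),\qquad j\ge2.
\]
So $g(X_r)\prod_{l<r}X_l/(X_l-1)$, stopped when $X$ enters $\{1,\ldots,k\}$, is a nonnegative supermartingale. Optional stopping gives the inequality.
\end{proof}

\begin{proof} (of Theorem \ref{thm_tight})
By Lemma \ref{lem_skip}, $\pr(M_n>2^{I+1})\le\varepsilon(1,I)$, so (\ref{eq_key}) implies tightness.

Assume that (\ref{eq_key}) fails and fix $k\ge2$. By (\ref{eq_green}) it suffices to show that $h(n,k)\to0$. Put $p_j:=q_{j,1}/q_j$ for $j\ge2$. The conditional mean of $A^{(k-1)}$ given $(Y_l)$ is $\sum_lp_{Y_l}$. By Proposition \ref{prop_equi}, $A^{(k-1)}=\infty$ almost surely, so this sum is almost surely infinite. Hence, for fixed $a>0$, the events
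\[
E_m\ :=\ \Big\{\sum_{l:\,Y_l\le m}p_{Y_l}\le a\Big\}
\]
satisfy $\pr(E_m)\to0$ as $m\to\infty$.

On the other hand, $\sum_{l:X_l\ge2}p_{X_l}$ has mean $1$, because $X$ jumps to $1$ exactly once. Let $b_n$ be the sum of $P(x)$ over all $x\in\mathcal X_{n,k}$ with $\sum_{l\le r}p_{x_l}\le a$. Markov's inequality gives
\begin{equation}
h(n,k)\ \le\ a^{-1}+b_n.
\label{eq_hb}
\end{equation}
Let $k\le m<n\le2m$. If $Y$ follows one of these paths backwards, then $E_m$ occurs and $Y$ visits $n$. Write $P=\sqrt{PW}\sqrt{P/W}$. The Cauchy--Schwarz inequality and Lemma \ref{lem_reversal} yield
\[
b_n^2\ \le\ \frac{g(n)}{g(k)}\,\frac{(n-1)q_k}{k-1}\,\frac{\pr(E_m,\ Y\mbox{ visits }n)}{q_n}.
\]
The last fraction is the expectation, restricted to $E_m$, of the time that $L^{(k-1)}$ spends at $n-1$. The event $E_m$ is determined at time $\tau_m^{(k-1)}$. By the strong Markov property and Lemma \ref{lem_time}, the sum of these fractions over $m<n\le2m$ is at most $2\pr(E_m)/g(m)$. Since $g(n)\le3g(m)$,
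\begin{equation}
\sum_{m<n\le2m}\frac{b_n^2}{n}\ \le\ C_k\,\pr(E_m)\ \to\ 0,\qquad m\to\infty.
\label{eq_average}
\end{equation}
Suppose that $h(m,k)\ge a^{-1}+2\delta$ for some $\delta\in(0,1)$ and infinitely many $m$. For these $m$, Lemma \ref{lem_lipschitz} and (\ref{eq_hb}) give $b_n\ge\delta$ whenever $m<n\le me^{\delta/(k+1)}$. This contradicts (\ref{eq_average}). Thus $\limsup_nh(n,k)\le1/a$, and $a$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm_conv}}

By (\ref{eq_green}) and tightness, $M_n$ converges in distribution along any sequence along which $G(n,k)$ converges for every $k$.

\begin{proof} (of Theorem \ref{thm_conv} (i))
If the coalescent has dust, then (\ref{eq_log}) holds, $\Lambda(\{0\})=0$ and $\Lambda$ is not log-lattice. Under these assumptions $M_n$ converges in distribution by \cite[Theorem 2]{ksw}. As $q_{k,1}>0$, also $G(n,k)$ converges.

Let the coalescent be dust-free, so that $g(\infty)=\infty$. Fix $k\ge2$ and put $F(n):=\sum_{j=2}^kG(n,j)\le k/q_2$. By duality,
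\[
F(n)\ =\ \me\sigma_1^{(n)}-\me\sigma_k^{(n)}\ =\ \me\tau_n^{(1)}-\me\tau_n^{(k)}.
\]
Let $k\le m\le n\le4m$. The difference $\tau_n^{(i)}-\tau_m^{(i)}$ is the time that $L^{(i)}$ spends in $\{m,\ldots,n-1\}$. By Lemma \ref{lem_time} its mean lies in $[0,4/g(m)]$ for every $i$. Hence $|F(n)-F(m)|\le4/g(m)$.

For $n>4m$ let $Z$ be the first state of $N^{(n)}$ in $\{1,\ldots,4m\}$. Then $F(n)=\me F(Z)$, and $\pr(Z\le m)\le\varepsilon(m,1)$ by Lemma \ref{lem_skip}. Therefore
\[
\sup_{n\ge m}|F(n)-F(m)|\ \le\ \frac{4}{g(m)}+\frac{k}{q_2}\,\varepsilon(m,1)\ \to\ 0,\qquad m\to\infty.
\]
So $F(n)$ converges for every $k$, and hence so does $G(n,k)$.
\end{proof}

\begin{proof} (of Theorem \ref{thm_conv} (ii))
We use the chain $(Z_l)$ and the random walk $(S_l)$ of Lemma \ref{lem_walk}. The steps of the walk have span $d$, and their mean is finite because (\ref{eq_log}) holds. Fix $\theta\in[0,d)$. Let $n\to\infty$ along a sequence with $\log n=\theta+a_nd+o(1)$, $a_n\in\nz$. Such sequences exist since $\log(n+1)-\log n\to0$.

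\textbf{Part 1 (convergence).} Fix $k\ge2$ and $b\in\nz$. Let $T:=\min\{l:S_l\ge(a_n-b)d\}$ and $O_n:=S_T-(a_n-b)d$. By the lattice renewal theorem, $O_n$ converges in distribution to a variable $O$ with values in $\{0,d,2d,\ldots\}$. Its law depends neither on $b$ nor on the sequence. We have
\[
ne^{-S_T}\ =\ \exp(\theta+bd-O_n+o(1)).
\]
On $\{O_n\le bd/2\}$ this is at least $x_b:=e^{bd/2-1}$ for large $n$. Let $b$ be large. By (\ref{eq_walk}), outside an event of probability at most $\pr(O_n>bd/2)+Cx_b^{-1/4}$ we have both $ne^{-S_T}\ge x_b$ and $|Z_Te^{S_T}/n-1|\le x_b^{-1/4}$. In particular $Z_T>k$ there. The strong Markov property at $T$ gives $|h(n,k)-\me h(Z_T,k)|\le\pr(Z_T\le k)$. With Lemma \ref{lem_lipschitz} we conclude that
\[
\lim_{b\to\infty}\limsup_n\big|h(n,k)-\me\,h(\lceil e^{\theta+bd-O}\rceil,k)\big|\ =\ 0.
\]
The expectation depends only on $\theta$, $b$ and $k$. So $G(n,k)$ has a limit $\mu_k^\theta$ which depends only on $\theta$ and $k$. The law of $M_n$ tends to $\pi^\theta:=(\mu_k^\theta q_{k,1})_{k\ge2}$.

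\textbf{Part 2 (the limits are distinct).} By Lemma \ref{lem_skip} there is $K\in\nz$ such that, for all $n>m\ge2$, the process $N^{(n)}$ visits $(m,Km]$ with probability at least $1/2$. All $q_j$ are bounded by the total mass of $\nu$, which is finite. Hence
\begin{equation}
\inf_{m\ge2}\ \sum_{m<j\le Km}\mu_j^\theta\ >\ 0.
\label{eq_mass}
\end{equation}
Let $D_y(j)$ be the distance from $\log j$ to $y+d\gz$, and let $\delta>0$. Apply Lemma \ref{lem_walk} with $x=\sqrt m$ and $z=m$. It shows that $N^{(n)}$ visits a state $j>m$ with $D_{\log n}(j)>\delta$ with probability at most $C_\delta m^{-1/4}$. From any initial state the expected time in $(m,Km]$ is at most $K/g(2)$, by Lemma \ref{lem_time}. The strong Markov property at the first such visit gives
\[
\sum_{m<j\le Km}G(n,j)D_{\log n}(j)\ \le\ \frac{K}{g(2)}\big(\delta+d\,C_\delta m^{-1/4}\big).
\]
Let $n\to\infty$, then $m\to\infty$, then $\delta\to0$. This shows that $\sum_{m<j\le Km}\mu_j^\theta D_\theta(j)\to0$ as $m\to\infty$.

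Now suppose that $\pi^\theta=\pi^{\theta'}$. Since $q_{j,1}>0$, we have $\mu^\theta=\mu^{\theta'}$. For every $j$, the sum $D_\theta(j)+D_{\theta'}(j)$ is at least the distance from $\theta-\theta'$ to $d\gz$. By (\ref{eq_mass}) this distance is zero, so $\theta=\theta'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_local}}

We show that $c_j:=1/\gamma(j)$, $j\ge2$, is almost an invariant measure. Define
\[
e_j\ :=\ \sum_{l>j}c_lq_{l,j}-c_jq_j,\quad j\ge2,\qquad
s_{j,x}\ :=\ \sum_{l>x}c_lq_{l,j},\quad 1\le j\le x,\ x\in\nz.
\]
Write $\varphi:=1/g$. This function is decreasing and convex on $[2,\infty)$. By (\ref{eq_reverse}),
\begin{equation}
c_lq_{l,j}\ =\ \frac{\varphi(l)}{j-1}\,\gamma_{j-1,l-1},\qquad l>j\ge2.
\label{eq_cq}
\end{equation}
So the series above converge for $j\ge2$. For $j=1$ they converge by (\ref{eq_key}), which is assumed throughout this subsection. The first lemma bounds the defects $e_j$. The second computes the flow across a high level.

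\begin{lemma}\label{lem_defect}
There is a function $\omega\ge0$ such that $j|e_j|\le\omega(m)$ for $2\le m\le j\le2m$, and such that $\Omega(k):=\sum_{i\ge0}\omega(2^ik)$ is finite for $k\ge2$ and tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $\delta_j:=q_j/(jg(j)^2)$. By (\ref{eq_cq}), (\ref{eq_reverse}) and (\ref{eq_jump}),
\begin{equation}
(j-1)e_j\ =\ \delta_jg(j)-\int\me\big(\varphi(j)-\varphi(j+J_{j-1,u})\big)\,\nu(\dd u).
\label{eq_defect}
\end{equation}
Let $J\in\nz$ and $y:=J/(j-1)$. Lemma \ref{lem_g} gives
\begin{equation}
\frac{q_jJ}{j(j+J)}\ \le\ g(j+J)-g(j)\ \le\ \frac{q_jy}{j},\qquad g(j+J)\ \le\ (1+y)g(j).
\label{eq_gJ}
\end{equation}
Since $j+J\le(j-1)(1+2y)$, it follows that
\begin{equation}
\delta_j(y-3y^2)\ \le\ \frac{\delta_j\,y}{(1+y)(1+2y)}\ \le\ \varphi(j)-\varphi(j+J)\ \le\ \delta_jy.
\label{eq_phi}
\end{equation}
By (\ref{eq_moments}) and $g(j)-g(j-1)\le g(2)$, the part $u\le u_0$ of the integral in (\ref{eq_defect}) differs from $\delta_jg(j)$ by at most $C\delta_j$. Taking $y=1$ in (\ref{eq_phi}) shows that $\delta_j\le6(\varphi(j)-\varphi(2j))$. For $u>u_0$ we use $\me(j+J_{j-1,u})\le j/(1-u)$ and Jensen's inequality. They show that the integrand lies between $0$ and $\varphi(j)-\varphi(j/(1-u))$. Altogether, for $m\le j\le2m$,
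\[
j|e_j|\ \le\ \omega(m)\ :=\ C\int\Big(\varphi(m)-\varphi\Big(\frac{4m}{1-u}\Big)\Big)\Lambda(\dd u).
\]
With $\ell(u):=\lceil\log_2(4/(1-u))\rceil$, telescoping gives
\[
\Omega(k)\ \le\ C\int\sum_{i=0}^{\ell(u)-1}\big(\varphi(2^ik)-\varphi(\infty)\big)\,\Lambda(\dd u).
\]
The integrand tends to $0$ as $k\to\infty$. Since $\varphi(2^{i+1})\log2\le H(2^{i+1})-H(2^i)$ for $i\ge1$, it is at most $3\varphi(2)+\eta(u)/\log2$. Proposition \ref{prop_equi} and dominated convergence complete the proof.
\end{proof}

\begin{lemma}\label{lem_flux}
As $x\to\infty$, $\Phi_x:=\sum_{j=1}^xs_{j,x}\to1/\chi$.
\end{lemma}

\begin{proof}
Let $l>x\ge2$. There are fewer than $x$ failures in $l$ trials if and only if $x+J_{x,u}\ge l$. Hence $\sum_{j\le x}q_{l,j}=\int\pr(x+J_{x,u}\ge l)\nu(\dd u)$, and
\[
\Phi_x\ =\ \int\me\,\Sigma_{x,u}\,\nu(\dd u),\qquad\mbox{where}\quad
\Sigma_{x,u}\ :=\ \sum_{l=x+1}^{x+J_{x,u}}c_l.
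\]

Suppose that the coalescent is dust-free. Lemma \ref{lem_g} gives $c_xx(x-1)/(l(l-1))\le c_l\le c_x$, so
\[
\frac{x-1}{x}\,\frac{\xi_{x,u}-\xi_{x,u}^2}{g(x)}\ \le\ \Sigma_{x,u}\ \le\ \frac{\xi_{x,u}}{g(x)}.
\]
By (\ref{eq_moments}) and $g(x)\to\infty$, the integral over $[0,u_0]$ tends to $1$. We also have $\Sigma_{x,u}\le H(x+J_{x,u})-H(x)$. So the integral over $(u_0,1)$ tends to $0$ by (\ref{eq_big}) and dominated convergence.

Suppose that the coalescent has dust. Then $\Sigma_{x,u}=(1+o(1))\log(1+\xi_{x,u})/g(\infty)$, uniformly in the value of $J_{x,u}$. By Jensen's inequality $\me\log(1+\xi_{x,u})\le|\log(1-u)|$. By the law of large numbers $\log(1+\xi_{x,u})\to|\log(1-u)|$ almost surely. This upper bound and Fatou's lemma give $\Phi_x\to\int|\log(1-u)|\nu(\dd u)/g(\infty)=1/\chi$.
\end{proof}

\begin{proof} (of Theorem \ref{thm_local})
Conditioning on the first jump gives
\[
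q_jG(j,k)\ =\ 1_{\{j=k\}}+\sum_{i=k}^{j-1}q_{j,i}G(i,k),\qquad j\ge k\ge2.
\]
Multiply by $c_j$ and sum over $k\le j\le x$. After rearranging,
\begin{equation}
\sum_{j=k}^xs_{j,x}G(j,k)\ =\ c_k+\sum_{j=k}^xe_jG(j,k),\qquad x\ge k.
\label{eq_identity}
\end{equation}
Put $R_k:=\sum_{j\ge k}|e_j|G(j,k)$. This is finite by Lemma \ref{lem_defect}, as $G(j,k)\le1/q_k$. For fixed $j$ we have $s_{j,x}\to0$ as $x\to\infty$, and $G(j,k)\to\mu_k$ as $j\to\infty$. So, by Lemma \ref{lem_flux}, the left side of (\ref{eq_identity}) tends to $\mu_k/\chi$. Thus $|\mu_k/\chi-c_k|\le R_k$. It remains to show that $R_k=o(c_k)$.

Let $k\le m\le j<2m$. Using (\ref{eq_cq}), the last inequality in (\ref{eq_gJ}), and (\ref{eq_lower}), we find
\begin{align*}
\sum_{x=j}^{4m-1}s_{j,x}\ &=\ \sum_{l>j}c_lq_{l,j}\big((l\wedge4m)-j\big)\\
&\ge\ \int\me\big((\xi_{j-1,u}\wedge1)\,\varphi(j+J_{j-1,u})\big)\,\nu(\dd u)\\
&\ge\ \varphi(j)\int\me\bigg(\frac{\xi_{j-1,u}}{(1+\xi_{j-1,u})^2}\bigg)\nu(\dd u)\ \ge\ \frac1C.
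\end{align*}
Sum (\ref{eq_identity}) over $m\le x<4m$ and keep only the terms with $m\le j<2m$ on the left. This yields
\[
\sum_{m\le j<2m}\frac{G(j,k)}{j}\ \le\ C(c_k+R_k),\qquad m\ge k.
\]
Apply this with $m=2^ik$, $i\ge0$. Lemma \ref{lem_defect} then gives $R_k\le C\,\Omega(k)(c_k+R_k)$. Since $R_k<\infty$ and $\Omega(k)\to0$, we obtain $R_k=o(c_k)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor_summary}}

\begin{proof}
The table follows from Theorems \ref{thm_tight} and \ref{thm_conv}, the results of \cite{ksw} quoted in Section \ref{sec_summary}, and the convexity of the set of solutions of (\ref{eq_invariant}). Convergence of $\widehat N^{(n)}$ implies convergence of its initial state $M_n$, and the converse is \cite[Theorem 5]{ksw}. Under the last assumption, $\pr(M_n\le K)\sim\alpha_n\sum_{k\le K}\pi_k$ for every sufficiently large fixed $K$. If (\ref{eq_key}) fails, the left side tends to $0$, and so does $\alpha_n$. If (\ref{eq_key}) holds, then letting $K\to\infty$ and using tightness gives $\alpha_n\to1$.
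\end{proof}

\section{Appendix}

The first lemma concerns the jumps of the fixation line.

\begin{lemma}\label{lem_jumps}
For all $i\in\nz$,
\begin{equation}
\bigg|\int_{[0,u_0]}\me\xi_{i,u}\,\nu(\dd u)-g(i)\bigg|\ \le\ C,\qquad
\int_{[0,u_0]}\me\xi_{i,u}^2\,\nu(\dd u)\ \le\ C,
\label{eq_moments}
\end{equation}
and
\begin{equation}
\int_{[0,u_0]}\me\bigg(\frac{\xi_{i,u}}{(1+\xi_{i,u})^2}\bigg)\nu(\dd u)\ \ge\ \frac{g(i+1)}{C}.
\label{eq_lower}
\end{equation}
For $i\ge2$ and $u\in(0,1)$,
\begin{equation}
\me H(i+J_{i,u})-H(i)\ \le\ \min\bigg\{\eta(u),\frac{|\log(1-u)|}{g(i)}\bigg\}.
\label{eq_big}
\end{equation}
\end{lemma}

\begin{proof}
The negative binomial variable $B=B_{i,u}$ satisfies $\me B=iu/(1-u)$, $\pr(B=0)=(1-u)^i$ and $\me(B(B-1))=i(i+1)u^2/(1-u)^2$. Since $J_{i,u}^2\le B(B-1)$,
\[
\me\xi_{i,u}\ =\ \frac{(1-u)^i-1+iu}{i}+\frac{u^2}{1-u},\qquad
\me\xi_{i,u}^2\ \le\ \frac{2u^2}{(1-u)^2}.
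\]
The first fraction lies in $[0,u]$ and has $\nu$-integral $g(i)$. This proves (\ref{eq_moments}).

Denote the two integrals in (\ref{eq_moments}) by $I_1$ and $I_2$. Then $I_1\ge\Lambda([0,u_0])>0$ and $I_1\ge g(i+1)-C$. Hence $I_1\ge g(i+1)/C$ and $I_2/I_1\le C$. Apply Jensen's inequality to the convex function $(1+y)^{-2}$ and the measure weighted by $\xi_{i,u}/I_1$. It bounds the left side of (\ref{eq_lower}) from below by $I_1(1+I_2/I_1)^{-2}$, which proves (\ref{eq_lower}).

Finally, $H$ is increasing and concave, and $\me(i+J_{i,u})\le i/(1-u)$. So the left side of (\ref{eq_big}) is at most
\[
H\Big(\frac{i}{1-u}\Big)-H(i)\ =\ \int_1^{1/(1-u)}\frac{\dd s}{s\,g(si)}.
\]
Now use $g(si)\ge g(2s)$ and $g(si)\ge g(i)$.
\end{proof}

The next lemma bounds occupation times of both processes.

\begin{lemma}\label{lem_time}
Let $2\le m\le n$ be integers. For any initial states, the expected time that the block counting process spends in $\{m,\ldots,n\}$ and the expected time that the fixation line spends in $\{m,\ldots,n-1\}$ are at most $n/\gamma(m)$.
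\end{lemma}

\begin{proof}
By the strong Markov property we may assume that each process starts at a state $i$ in the set concerned. The total decrease of $N^{(i)}$ is $i-1$, so $\sum_kG(i,k)\gamma(k)=i-1\le n$. As $\gamma$ is increasing, the first bound follows. For the fixation line the expected time is $\me\tau_n^{(i)}=\me\sigma_i^{(n)}$, and the first bound applies.
\end{proof}

Hitting probabilities are Lipschitz continuous in the logarithm of the initial state.

\begin{lemma}\label{lem_lipschitz}
For $m,n\in\nz$ and $k\ge2$, $|h(n,k)-h(m,k)|\le(k+1)|\log(n/m)|$.
\end{lemma}

\begin{proof}
For $n\ge2$ couple $N^{(n)}$ and $N^{(n-1)}$ by restricting a coalescent on $\{1,\ldots,n\}$ to $\{1,\ldots,n-1\}$. Before time $\sigma:=\sigma_{k+1}^{(n)}$ both processes exceed $k$. They agree from time $\sigma$ on, unless $\{n\}$ is a block at time $\sigma$. At that time there are at most $k+1$ singletons, so by exchangeability this has probability at most $(k+1)/n$. Thus $|h(n,k)-h(n-1,k)|\le(k+1)/n\le(k+1)\log(n/(n-1))$, and the claim follows by summation.
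\end{proof}

Now let $\Lambda$ be log-lattice with span $d$. Then $\nu$ is finite. Let $U_1,U_2,\ldots$ be independent with law proportional to $\nu$, and put $S_l:=-\sum_{i\le l}\log(1-U_i)$. Let $Z_0:=n$ and $Z_l:=Q_l+1_{\{Q_l<Z_{l-1}\}}$. Here $Q_l$ is binomial with parameters $Z_{l-1}$ and $1-U_l$, given $U:=(U_i)_{i\ge1}$ and $Z_0,\ldots,Z_{l-1}$. The nonincreasing chain $(Z_l)$ is $N^{(n)}$ observed at the events of its Poisson construction. The last lemma is a simple quantitative instance of the approximation by a subordinator developed in \cite{gim,ksw}.

\begin{lemma}\label{lem_walk}
For $n\ge x\ge1$ and $z>0$,
\begin{equation}
\me\Big(\max_{l:\,ne^{-S_l}\ge x}\big|Z_le^{S_l}/n-1\big|\Big)\ \le\ Cx^{-1/2},
\label{eq_walk}
\end{equation}
and $\pr(Z_l>z\mbox{ for some $l$ with }ne^{-S_l}<x)\le Cx/z$.
\end{lemma}

\begin{proof}
Put $w_l:=e^{S_l}/n$ and $V_l:=w_lZ_l$. Then $V_0=1$, $w_l\ge e^dw_{l-1}$ and
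\[
V_l-V_{l-1}\ =\ w_l\big(Q_l-(1-U_l)Z_{l-1}\big)+w_l1_{\{Q_l<Z_{l-1}\}}.
\]
Given $U$ and the past, the first term has mean zero and variance at most $w_lV_{l-1}$. As long as $w_l\le1$ we therefore have $\me(V_l|U)\le1+\sum_{i\le l}w_i\le C$ and $\me(|V_l-V_{l-1}|\,|U)\le C\sqrt{w_l}$. Summing the geometric bound over all $l$ with $w_l\le1/x$ proves (\ref{eq_walk}). At the first $l$ with $w_l>1/x$ we have $\me(Z_l|U)\le1+\me(V_{l-1}|U)/w_l\le Cx$. The second claim follows from Markov's inequality and the monotonicity of $(Z_l)$.
\end{proof}

\end{document}
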